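\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fqstar}{\F_q^{\,*}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Toric surface codes, Minkowski length and subfields}
\author{Claude}
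\date{Autonomous unpublished manuscript}

\begin{abstract}
Little and Schenck, and later Soprunov and Soprunova, bounded the minimum
distance of the toric code of a polygon $P$ by means of Minkowski sums
contained in $P$. If $L$ is the Minkowski length of $P$, their theorems
can require a field of size $q$ of order $L^4$. We prove the same bounds
whenever $q\ge (r+\kappa)L$, where $r$ is the size of the largest proper
subfield of $\F_q$ (with $r=1$ for prime $q$) and $\kappa$ is an absolute
constant. For every non-prime $q>4$ the bounds fail for a triangle with
$q=r(L+1)$. With no hypothesis on $q$, we show that the minimum distance
is $(q-1)^2-L(q-1)+O(L^2+\sqrt q)$.
\end{abstract}
\maketitle

\section{Introduction}

Toric surface codes, due to J.~Hansen \cite{jh}, are two-variable
relatives of Reed--Solomon codes. In what follows a \emph{polygon} is the
convex hull of a finite set of at least two points of $\Z^2$, so segments
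are allowed. For a Laurent polynomial $f$ over $\F_q$ we write $NP(f)$
for its Newton polygon and $Z(f)$ for its number of zeroes in
$(\Fqstar)^2$.

\begin{defn}
Let $P\subseteq[0,q-2]^2$ be a polygon. The toric code $C_P$ consists of
the vectors of values on $(\Fqstar)^2$ of all $f\in\F_q[x,y]$ with
exponents in $P$. Its minimum distance is
$$d(C_P)=(q-1)^2-\max\{Z(f): f\ne0,\ NP(f)\subseteq P\}.$$
\end{defn}

The \emph{Minkowski length} $L=L(P)$ is the largest number of polygons
whose Minkowski sum $P_1+\dots+P_L$ lies in $P$. Such a sum is a
\emph{maximal decomposition}. Little and Schenck
\cite[Theorem 1.2]{ls} proved that some maximal decomposition satisfies
\begin{equation}\label{LS}
d(C_P)\ge\sum_{i=1}^L d(C_{P_i})-(L-1)(q-1)^2,
\end{equation}
provided $q\ge(4I(P)+3)^2$, where $I(P)$ counts interior lattice points.
Soprunov and Soprunova \cite{ss} showed that each $P_i$ is a primitive
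segment, a unit triangle, or an \emph{exceptional triangle}, meaning one
lattice equivalent to $T_0=\conv\{(0,0),(2,1),(1,2)\}$. They deduced that
\begin{equation}\label{SS1}
d(C_P)\ge(q-1)^2-L(q-1)-2\sqrt q+1
\end{equation}
for $q\ge\max\{23,(c+\sqrt{c^2+5/2})^2\}$, where $c=\area(P)/2-L+9/4$.
Under a similar hypothesis they obtained
\begin{equation}\label{SS2}
d(C_P)\ge(q-1)^2-L(q-1)
\end{equation}
when no maximal decomposition has an exceptional summand. Bounds of this
type in dimension three appear in \cite{mss}.

The area of $P$ can be of order $L^2$, so for general polygons these
theorems reach only lengths of order $q^{1/4}$. In this paper we
determine, for each field, how far the bounds extend. After preliminaries
in \S2, we show in \S3 that the only obstruction comes from
\emph{Frobenius nonclassical} plane curves, whose tangent line at a
general point passes through the Frobenius image of that point. In \S4 we
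prove that the least degree of such a curve is controlled by the
subfields of $\F_q$. In \S5 we deduce the main theorem.

\begin{thm}\label{mainth}
There is an absolute constant $\kappa$ with the following property. Let
$r$ be the size of the largest proper subfield of $\F_q$, with $r=1$ if
$q$ is prime. Let $P\subseteq[0,q-2]^2$ have Minkowski length $L$, and
assume
$$q\ge(r+\kappa)L.$$
Then every minimum weight word of $C_P$ comes from a product of
polynomials whose Newton polygons are primitive segments, unit triangles,
and at most one exceptional triangle. The bound \eqref{LS} holds for some
maximal decomposition, \eqref{SS1} holds, and \eqref{SS2} holds if no
maximal decomposition has an exceptional summand.

On the other hand, for every non-prime $q>4$ there is a triangle with
$q=r(L+1)$ for which all three inequalities fail.
\end{thm}

Thus over prime fields the bounds hold up to a constant multiple of the
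length $q-1$ at which they become vacuous. Over other fields the first
failure occurs at length $q/(r+O(1))$. The constant $\kappa$ is effective,
but we have not computed it, and the explicit thresholds of \cite{ss}
remain useful for small polygons. Outside the range of
Theorem~\ref{mainth} we have the following estimate, in which the order
$L^2$ of the error cannot be lowered (Example~\ref{exprime}).

\begin{thm}\label{allq}
There is an absolute constant $\kappa'$ such that, for every $q$ and every
$P\subseteq[0,q-2]^2$ of Minkowski length $L$,
$$-2\sqrt q-\kappa'L^2\le d(C_P)-\big((q-1)^2-L(q-1)\big)\le\binom L2.$$
\end{thm}

The arguments of \cite{ls} and \cite{ss} rest on the Hasse--Weil bound,
which is of no help for curves of degree much larger than $\sqrt q$. For
those we use the method of St\"ohr and Voloch \cite{sv}, where Frobenius
nonclassical curves originate. Hefez and Voloch \cite{hv} in the smooth
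case, and Borges and Homma \cite{bh} in general, showed that a nonlinear
curve of this kind has degree at least $\sqrt q+1$.
Theorem~\ref{fnc} gives the bound $q/(r+O(1))$. Its proof uses auxiliary
polynomials in the manner of Stepanov (see \cite{bo}), together with the
Frobenius roots of Blickle, Musta\c t\u a and Smith \cite{bms}.

Throughout, $q=p^m$ with $p$ prime, $k=\overline{\F}_q$, and all implied
constants are absolute.

\section{Minkowski length}

Recall that $NP(fg)=NP(f)+NP(g)$ and $L(P+Q)\ge L(P)+L(Q)$. A lattice
equivalence corresponds to a monomial change of variables followed by
multiplication by a monomial, and it preserves $Z(f)$. No two lattice
points of $P$ are congruent modulo $L(P)+1$, so $I(P)\le(L(P)+1)^2$. We
quote the following from \cite[Theorem 1.4, Lemma 1.8 and \S2.2]{ss}.
Part (3) is the Hasse--Weil bound in the form given in \cite{ap}.

\begin{prop}\label{known}
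\begin{enumerate}
\item A polygon of length $1$ is a primitive segment, a unit triangle or
an exceptional triangle. A sum of two exceptional triangles has length at
least $3$.
\item If $L(NP(f))=1$, then $Z(f)\le q-2+2\sqrt q$ when $NP(f)$ is
exceptional, and $Z(f)\le q-1$ otherwise.
\item If $f$ is absolutely irreducible, then
$Z(f)\le q+1+2I(NP(f))\sqrt q$.
\end{enumerate}
\end{prop}

Products of binomials supply polynomials with many zeroes.

\begin{prop}\label{upper}
Let $h$ be a Laurent polynomial over $\F_q$ and let $L(Q)=\ell$. There is
$g\ne0$ with $NP(g)\subseteq Q$ and
$$Z(gh)-Z(h)\ge\Big(1-\frac{Z(h)}{(q-1)^2}\Big)
\Big(\ell(q-1)-\binom\ell2\Big).$$
\end{prop}

\begin{proof}
A translate of $Q$ contains a sum of $\ell$ primitive segments
$[0,(a_i,b_i)]$. Take for $g$ a monomial times
$\prod_i(x^{a_i}y^{b_i}-c_i)$, with the $c_i\in\Fqstar$ uniform and
independent. At a given point of the torus each factor vanishes with
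probability $1/(q-1)$, so $g$ vanishes with probability at least
$\ell/(q-1)-\binom\ell2/(q-1)^2$. Now sum over the points where $h\ne0$.
\end{proof}

We also need to fit a polygon in a small box. For a related inequality
between lattice width and lattice diameter, see \cite{bf}.

\begin{prop}\label{box}
A polygon $P$ of length $\ell$ is lattice equivalent to one whose bounding
box is $[0,w_1]\times[0,w_2]$, where
$$w_1\le w_2\le\tfrac{13}{8}(\ell+1),\qquad
w_1+w_2\le\tfrac{23}{8}(\ell+1).$$
\end{prop}

\begin{proof}
This is clear for segments, so let $\dim P=2$. Put $\lambda=\ell+1$ and
$B=P-P$. Among the longest chords of $P$ in a given direction, one ends
at a vertex. Hence $B$ contains no nonzero point of $\lambda\Z^2$.

The width $w(u)=\max_Pu-\min_Pu$ is a norm on linear forms, whose unit
ball is the polar $B^*$. Choose a basis $u_1,u_2$ of the dual lattice
realizing its successive minima $w_1\le w_2$. Minkowski's two theorems
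and Mahler's planar inequality (see \cite{gl}) give
$$\area(B)\le4\lambda^2,\qquad w_1w_2\area(B^*)\le4,\qquad
\area(B)\area(B^*)\ge8.$$
So $w_1w_2\le2\lambda^2$. Next, separating $B$ from the point with
$u_1=0$, $u_2=\lambda$ yields $t\in\R$ with $w(u_2+tu_1)<\lambda$.
Rounding $t$ to an integer gives $w_2\le\lambda+w_1/2$. The claim follows
from this inequality if $w_1\le5\lambda/4$, and from
$w_1w_2\le2\lambda^2$ if $5\lambda/4\le w_1\le\sqrt2\lambda$.
\end{proof}

\section{First results: bounds for all $q$}

Put $D=(x^q-x)\,\partial/\partial x+(y^q-y)\,\partial/\partial y$. An
irreducible $F\in k[x,y]$ is \emph{Frobenius nonclassical} if $F$ divides
$DF$. A line has this property exactly when it is defined over $\F_q$.

\begin{prop}\label{dichotomy}
Let $f$ be an irreducible Laurent polynomial over $\F_q$ with
$\ell=L(NP(f))\ge2$. Then $Z(f)\le q+O(\ell^2\sqrt q)$, and at least one
of the following holds.
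\begin{enumerate}
\item[(a)] $Z(f)\le\frac{23}{24}(\ell+1)q+O(\ell^2)$.
\item[(b)] Up to lattice equivalence, $f$ is a Frobenius nonclassical
polynomial of degree $d$, where $2\le d\le\ell+O(\ell^2/q)$, and
$Z(f)\le d(q-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $q\ge3$ and that $P=NP(f)$ is positioned as in
Proposition~\ref{box}, so that $\deg f=O(\ell)$. If $f$ is reducible over
$k$, its rational zeroes lie on all its conjugate factors, and B\'ezout's
theorem gives $Z(f)=O(\ell^2)$. So let $f$ be absolutely irreducible. Then
$\dim P=2$, and the first claim is Proposition~\ref{known}(3). Fixing one
variable at a time, we see that $Z(f)\le w_1(q-1)$, and that
$Z(f)\le w_2q/p$ if $f_x=0$ or $f_y=0$. The latter implies (a), so assume
$f_xf_y\ne0$.

In the function field of the curve $f=0$, let $y_1\ne0$ and $y_2$ be the
first two Hasse derivatives of $y$ with respect to $x$. They are quotients
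of polynomials of degree $O(\ell)$ by powers of $f_y$, so they have
$O(\ell^2)$ poles. Consider the osculating hyperbola
$$\Phi(X,Y)=y_1(Y-y)-y_1^2(X-x)-y_2(X-x)(Y-y)
=\sum_{i,j\in\{0,1\}}c_{ij}X^iY^j.$$
At a rational point with $f_y\ne0$, the function $\xi=x^q-x$ is a local
parameter, and Taylor's formula gives
$y^q-y\equiv y_1\xi+y_2\xi^2\pmod{\xi^3}$. So $\Phi(x^q,y^q)$ vanishes to
order at least $3$ at $Z(f)-O(\ell^2)$ points. It has at most
$q(w_1+w_2)+O(\ell^2)$ poles. If it is nonzero, (a) follows. This is the
argument of \cite{sv} for the system $1,x,y,xy$.

Suppose then that $\Phi(x^q,y^q)=0$. We claim that
\begin{equation}\label{corner}
c_{00}\ne0\quad\Longrightarrow\quad\min\{i+j:(i,j)\in P\}=O(\ell^2/q).
\end{equation}
The minimum is the multiplicity of the curve at the origin, which is the
sum of $\min(\ord x,\ord y)$ over the branches there. On each such branch
the relation $\sum c_{ij}x^{qi}y^{qj}=0$ forces
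$\ord(c_{00}/c_{ij})\ge q\min(\ord x,\ord y)$ for some $c_{ij}\ne0$. These
quotients have $O(\ell^2)$ zeroes, which proves \eqref{corner}.

If all four $c_{ij}$ are nonzero, apply \eqref{corner} also after
inverting $x$, $y$ or both. For an integer $\delta=O(\ell^2/q)$, the
polygon $P$ has a point within distance $\delta$ of each corner of its
bounding box. Comparing support functions, $P$ contains
$[\delta,w_1-\delta]\times[\delta,w_2-\delta]$. Whether or not this set is
empty, $2w_1\le\ell+4\delta$, and (a) follows from $Z(f)\le w_1q$.

Otherwise we invert variables so that $c_{11}=0$. Then $\Phi=0$ is the
tangent line at the generic point, and it passes through $(x^q,y^q)$.
Hence $f$ is Frobenius nonclassical, of some degree $d\ge\ell$, and
$Z(f)\le d(q-1)$. We have $c_{10}c_{01}\ne0$ because $\dd x$ and $\dd y$
are nonzero. Also $c_{00}\ne0$, since otherwise $(y/x)^q=y/x$ and $f$ is
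linear. Apply \eqref{corner} after each permutation of the homogeneous
coordinates. As before, $P$ contains the triangle $i,j\ge\delta$,
$i+j\le d-\delta$, for an integer $\delta=O(\ell^2/q)$. Therefore
$\ell\ge d-3\delta$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allq}]
The upper bound is Proposition~\ref{upper} with $h=1$. For the lower
bound, Proposition~\ref{dichotomy} shows that an irreducible polynomial of
length $\ell\ge2$ has at most $\ell(q-1)+O(\ell^2)$ zeroes. Indeed, use
its first claim if $q/\ell^2$ exceeds a large constant, and (a) or (b)
otherwise.

Now let $NP(f)\subseteq P$, and suppose $t$ of the irreducible factors of
$f$ have exceptional Newton polygons. By Proposition~\ref{known}(1), the
lengths of all the factors sum to at most $L-\lfloor t/2\rfloor$. Thus
$$Z(f)\le(L-\lfloor t/2\rfloor)(q-1)+t(2\sqrt q-1)+O(L^2).$$
Since $2(2\sqrt q-1)-(q-1)\le3$ and $t\le L$, the theorem follows.
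\end{proof}

\section{Frobenius nonclassical curves and subfields}

This section is devoted to the following statement, with $r$ as in
Theorem~\ref{mainth}.

\begin{thm}\label{fnc}
There is an absolute constant $\kappa_0$ such that every Frobenius
nonclassical polynomial of degree $d\ge2$ satisfies $q\le(r+\kappa_0)d$.
\end{thm}

The idea is to treat the conjugates $s^{p^i}$, $i\in\Z/m$, of a rational
point $s$ of the curve as independent variables. The tangent lines produce
a relation of low degree between $s$ and $s^{p^e}$, for some $0<e<m$. We
show that such relations can be composed with no accumulated loss in
degree. This leads to a relation between $s$ and $s^{p^g}$, where
$g=\gcd(e,m)$, and $p^g$ is the size of a proper subfield.

Fix a Frobenius nonclassical $F$ of \emph{least} degree $d\ge2$, and put
$\eps=d/q$. We may assume that $\eps$ is smaller than a suitable absolute
constant. The symbol $o(1)$ denotes a quantity that tends to $0$ with
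$\eps$, uniformly in all other data.

After a linear change of coordinates over $\F_q$, the polynomial $F$ is
monic of degree $d$ in $y$. If $F_y=0$, then $F\mid DF$ gives $F_x=0$,
contradicting irreducibility. So $F_y\ne0$. Let $S$ be the set of points
with $F=0$, $F_y\ne0$ and $x\in\F_q$. The equation $DF=0$ shows that
$S\subset\F_q^2$. A root of $F(x_0,y)$ of multiplicity $n\ge2$ contributes
at least $n-1\ge n/2$ to the intersection number of $F$ and $F_y$. Hence
$$(1-2\eps)\,\eps q^2=dq-2d^2\le|S|\le dq=\eps q^2.$$
In particular $|S|>d^2$, so $F$ equals its conjugates and lies in
$\F_q[x,y]$.

Let $K$ be the function field of $F=0$ over $k$. Let $u=\dd y/\dd x$ and
$v=y-ux$ be the slope and intercept of the tangent line. The next lemma is
a crude form of standard facts; compare \cite{hv}.

\begin{lem}\label{nu}
There is $\nu=p^e$ with $1/(3\eps)\le\nu\le\eps q$ such that
$u,v\in K^\nu$ and $u\notin K^{p\nu}$. At each point of $S$ the tangent
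line has contact of order at least $\nu$.
\end{lem}

\begin{proof}
We have $v=y-ux=y^q-ux^q$. Differentiating gives $(x^q-x)\,\dd u=0$, so
$u\in K^p$. If $u$ were constant, evaluation on $S$ would give $u\in\F_q$.
Then $v^q=v$, and the curve would be a line. So there is a largest
$\nu=p^e\ge p$ with $u\in K^\nu$. Both $u$ and $v$ are $\nu'$-th powers,
where $\nu'=\min(\nu,q)$. Thus $y=ux+v$ shows that the tangent lines at
$S$ have contact at least $\nu'$. Hence $\nu'\le d<q$ and $\nu'=\nu$.

Write $u=\alpha^\nu$ and $v=\beta^\nu$. Then
$\beta=y^{q/\nu}-\alpha x^{q/\nu}$, so $x^{q/\nu}=-\dd\beta/\dd\alpha$.
Each of $\alpha,\beta$ has at most $d^2/2$ poles, and the canonical degree
is at most $d^2$. Counting poles gives $dq/\nu\le3d^2$.
\end{proof}

We now set up the auxiliary polynomials. For $J\subseteq\Z/m$ with
$1\le|J|\le3$, let $R_J$ be the polynomial ring over $k$ in the pairs of
variables $\x_i=(x_i,y_i)$, $i\in J$. Powers of pairs are taken
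coordinatewise. We identify $s\in\F_q^2$ with the point
$(s^{p^i})_{i\in J}$, and let $\I_J\subset R_J$ be the ideal of $S$.

For $i\in J$, let $i^-$ be its cyclic predecessor in $J$, and put
$\mu_i=p^{i-i^-}$, with the exponent taken in $\{1,\dots,m\}$. Thus
$\prod\mu_i=q$. The pairs of polynomials
$$E_i=\x_{i^-}^{\mu_i}-\x_i\qquad(i\in J)$$
have common zero set $\F_q^2$. We measure degrees by
$$\|H\|_i=\frac{\deg_{\x_{i^-}}H}{\mu_i},\qquad
\|H\|=\max_{i\in J}\|H\|_i.$$

The substitution $\x_a=\x_{a^-}^{\mu_a}$ deletes the index $a$. For
$J'\subset J$, let $H|_{J'}\in R_{J'}$ be the result of deleting all
indices outside $J'$; we omit braces in subscripts. This operation
preserves values on $\F_q^2$ and commutes with partial derivatives in the
remaining variables. If $\|H\|<1$, it takes distinct monomials of $H$ to
distinct monomials. Deleting $a=i^-$ gives
\begin{equation}\label{delete}
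\big\|H|_{J\setminus a}\big\|_i\le\|H\|_i+\|H\|_a/\mu_i
\le\tfrac32\|H\|,
\end{equation}
and does not increase the other norms. Note that
$\big\|H|_i\big\|=\deg(H|_i)/q$.

Let $F_i(\x_i)$ be $F$ with its coefficients raised to the power $p^i$. By
B\'ezout's theorem,
\begin{equation}\label{stepanov}
\text{either } F_i\mid H|_i,\text{ or $H$ vanishes at no more than }
\big\|H|_i\big\|\,\eps q^2\text{ points of }S.
\end{equation}
So if $\big\|H|_i\big\|<1-2\eps$, then $H\in\I_J$ exactly when $F_i$
divides $H|_i$. Replacing $F$ by $F_b$ shifts all indices by $b$, and we
use this symmetry freely.

The polynomials of degree at most $n_i$ in each $\x_i$ form a space of
dimension $\prod\binom{n_i+2}2$. Suppose that $G\ne0$, that $\|G\|$ and
all $1/\mu_i$ are $o(1)$, and that the numbers $\theta_i$ lie between
positive constants. By the mean value theorem, the image of
$\{H:\|H\|_i\le\theta_i\text{ for all }i\}$ in $R_J/(G)$ has dimension
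\begin{equation}\label{hilbert}
(1+o(1))\,2^{1-|J|}q^2\Big(\prod_{i\in J}\theta_i^2\Big)
\sum_{i\in J}\frac{\|G\|_i}{\theta_i}.
\end{equation}

\begin{lem}\label{bezout}
Let $|J|\in\{2,3\}$, and let $G,H\in R_J$ be coprime, with $\|G\|<1$.
\begin{enumerate}
\item $G$ and $H$ have at most $90\|G\|\|H\|q^2$ common zeroes in
$\F_q^2$.
\item Let $J=\{a,c\}$, and let $\lambda_i$ be a general linear combination
of the two entries of $E_i$. Then
$$\dim_kR_J/(G,H,\lambda_a,\lambda_c)\le
\Big(2+\frac2q+\frac1{\mu_a}+\frac1{\mu_c}\Big)\|G\|\|H\|q^2
\le4\|G\|\|H\|q^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
We use B\'ezout's inequality in $(\mathbb P^2)^{|J|}$ for isolated
solutions counted with multiplicity \cite[\S12.2]{f}. The entries of all
the $E_i$ have finitely many common zeroes. So $2|J|-2$ general
combinations of them, each of norm at most $1$, cut $V(G,H)$ in a finite
set. The B\'ezout number is at most $(2|J|)!\,2^{-|J|}\|G\|\|H\|q^2$,
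which gives (1).

In (2), the polynomials $G|_a$ and $G|_c$ are nonzero, so $V(G,H,E_i)$ has
dimension at most $1$ for both $i$. Hence $V(G,H,\lambda_c)$ has dimension
at most $1$. It contains none of the finitely many curves in $V(G,H,E_a)$,
because $V(E_a,E_c)$ is finite. So $\lambda_a$ cuts it in a finite set.
The four bidegrees are at most $\|G\|(\mu_c,\mu_a)$, $\|H\|(\mu_c,\mu_a)$,
$(1,\mu_a)$ and $(\mu_c,1)$, and these give the stated bound.
\end{proof}

For $|J|\in\{2,3\}$, the polynomials of norm at most $\theta=2\eps^{1/6}$
form a space of dimension greater than $(\theta^2/2)^{3}q^2\ge|S|$. Among
its nonzero members in $\I_J$, choose one of least total degree and call
it $G_J$. It is irreducible by \eqref{stepanov}. Some first partial
derivative of $G_J$ is therefore nonzero, and by minimality that
derivative is not in $\I_J$.

\begin{lem}\label{minimal}
\begin{enumerate}
\item $\|G_J\|_i\ge\eps-2\|G_J\|/\mu_i$ for all $i\in J$.
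\item If $|J|=2$, $H\in\I_J$ and $\|G_J\|\|H\|\le0.24\,\eps$, then
$G_J\mid H$.
\item If $|J|=2$ and $\|G_J\|\le1.2\,\eps$, then for both $i\in J$ we have
$\deg G_J|_i<2d$, $\partial G_J/\partial y_i\notin\I_J$ and
$1/\mu_i\le\|G_J\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $G_J|_i$ is a nonzero multiple of $F_i$, so (1) follows
from \eqref{delete}. Part (2) follows from Lemma~\ref{bezout}(2), since
$|S|>0.96\,\eps q^2$. In (3), \eqref{delete} gives $\deg G_J|_i\le1.8d$.
So $F_i$ is a simple factor of $G_J|_i$, and does not divide its
$y_i$-derivative. In particular $G_J$ involves both pairs of variables,
which gives the last inequality.
\end{proof}

The next lemma lowers an order of vanishing at little cost in degree. The
construction is that of Frobenius roots \cite[Proposition 2.5]{bms}.

\begin{lem}\label{roots}
Let $\pp\subset R=R_J$ be a prime of height $h+1\ge2$. Let $G\in\pp$ be
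irreducible, with some partial derivative outside $\pp$. Suppose
$H\in\pp$ has finite order $n$ in the regular local ring $R_\pp/(G)$. Then
some $H'\in\pp$ has order at most $h$ in that ring and satisfies
$$\|H'\|\le\frac hn\|H\|+\|G\|.$$
\end{lem}

\begin{proof}
Extend $G$ to a regular system of parameters $G,z_1,\dots,z_h$ of $R_\pp$,
and put $\nn=(z_1,\dots,z_h)$. Let $\rho>n$ be a power of $p$ and let
$N=\lceil h\rho/n\rceil$, so that $h\rho\le Nn<(h+1)\rho$. Write
$$H^NG^{\rho-1}=\sum_\omega\omega\,H_\omega^\rho,$$
where $\omega$ runs over the monomials with all exponents below $\rho$.
These form a basis of $R_\pp$ over $R_\pp^\rho$. So for an ideal
$\mathfrak b\subset R_\pp$, the left side lies in
$\mathfrak b^{[\rho]}=(b^\rho:b\in\mathfrak b)$ if and only if every
$H_\omega$ lies in $\mathfrak b$.

Since $\nn^{h\rho}\subset\nn^{[\rho]}$, the left side lies in
$((G)+\nn)^{[\rho]}$. Thus every $H_\omega$ is in $\pp$. Since
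$H^N\notin(G)+\nn^{(h+1)\rho}$ and $G$ is a nonzerodivisor modulo powers
of $\nn$, the left side is not in $(G^\rho)+\nn^{(h+1)\rho}$. Thus some
$H'=H_\omega$ is not in $(G)+\nn^{h+1}$. In each pair of variables,
$\deg H'\le(h/n+1/\rho)\deg H+\deg G$. Degrees are integers, so the term
$1/\rho$ can be dropped when $\rho$ is large.
\end{proof}

We can now produce the first relation. Here and below, $e$ is the exponent
from Lemma~\ref{nu}; note that $0<e<m$.

\begin{prop}\label{base}
Let $J=\{b,b+e\}$. Then $G_J$ divides every $H\in\I_J$ with
$\|H\|\le0.998$, and $\|G_J\|\le1.02\,\eps$.
\end{prop}

\begin{proof}
Take $b=0$ and $G=G_J$. Both $\mu_e=\nu$ and $\mu_0=q/\nu$ are at least
$1/(3\eps)$. The field $K^\nu=k(x^\nu,y^\nu)$ is the function field of
$F_e=0$, and $u$ is a separating element of it. Let $\pp$ be the kernel of
$$R_J\longrightarrow K^\nu[t],\qquad
(x_0,y_0,x_e,y_e)\longmapsto(t,\ ut+v,\ x^\nu,\ y^\nu).$$
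This prime has height $2$, and setting $t=x$ shows that $\pp\subset\I_J$.
Conversely, let $H\in\I_J$ have norm at most $0.999$. By \eqref{delete}
and \eqref{stepanov}, its image in $K^\nu[t]$ has the root $t=x$. The
image has degree less than $\nu$, while $x$ has degree $\nu$ over $K^\nu$.
So $H\in\pp$.

Suppose $H\in\I_J$ has norm at most $0.998$ and $G\nmid H$.
Lemma~\ref{roots} gives $H'\in\pp$ of norm at most $0.998+o(1)$ such that
$G$ and $H'$ generate $\pp$ locally at $\pp$. On the surface $V(\pp)$,
whose function field is $K^\nu(t)$, we have
$$\dd x_0\wedge\dd y_0=\dd t\wedge(t\,\dd u+\dd v)\ne0.$$
Therefore $\Delta=G_{x_e}H'_{y_e}-G_{y_e}H'_{x_e}$ is not in $\pp$. But
$F_e$ divides both $G|_e$ and $H'|_e$, so their gradients are proportional
on $S$. Thus $\Delta\in\I_J$. As $\|\Delta\|\le0.999$, this gives
$\Delta\in\pp$, a contradiction.

So the polynomials of norm at most $0.998$, taken modulo $G$, inject into
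the functions on $S$. By \eqref{hilbert},
$\|G\|_0+\|G\|_e\le2.015\,\eps$. Each summand is at least $(1-o(1))\eps$
by Lemma~\ref{minimal}(1), and the last claim follows.
\end{proof}

The next proposition composes two relations, at a small loss.

\begin{prop}\label{compose}
Let $a,b,c\in\Z/m$ be distinct, with $c=b\pm e$ and
$\|G_{ab}\|\le1.02\,\eps$. Put $J=\{a,b,c\}$ and $G=G_J$. Then
$\|G\|=O(\eps)$, and $G_{y_i}\notin\I_J$ for all $i\in J$. Moreover
$G_{ac}$ divides $G|_{ac}$, and $\|G_{ac}\|_c\le1.2\,\eps$.
\end{prop}

\begin{proof}
By Lemma~\ref{minimal}(2) and Proposition~\ref{base}, we can write
$$G|_{ab}=UG_{ab},\qquad G|_{bc}=U'G_{bc}.$$
On $S$, the derivatives of $G$ in $\x_a$ and $\x_b$ are $U$ times those of
$G_{ab}$. If $U\in\I_{ab}$, all four vanish on $S$. Otherwise
$G_{y_a},G_{y_b}\notin\I_J$, by Lemma~\ref{minimal}(3) and
\eqref{stepanov}. The same alternative holds for $b,c$. The two pairs
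share $b$, and some derivative of $G$ lies outside $\I_J$. Hence
$G_{y_i}\notin\I_J$ for all $i$. In particular $1/\mu_i\le\|G\|=o(1)$ for
all $i$.

Let $\pp=(E_a,G_{bc})\subset R=R_J$. This is a prime of height $3$, equal
to $\{H:G_{bc}\mid H|_{bc}\}$, and $G\in\pp\subset\I_J$. Put $M=2000$ and
$$\mathcal V=\{H\in R:\|H\|_a\le100,\ \|H\|_b\le0.99,\ \|H\|_c\le0.99\}.$$

\smallskip
\emph{Claim. If $H\in\mathcal V$ and $G_{ab}\mid H|_{ab}$, then $H$ has
order at least $M$ in $R_\pp/(G)$.}
\smallskip

On $W=\{G=0,\ G_{y_b}\ne0\}$, the functions $\x_a,x_b,\x_c$ are \'etale
coordinates. For a multi-index $\alpha$ with $|\alpha|<M$, let
$\partial^\alpha$ be the Hasse derivative with respect to $\x_a$ in these
coordinates. Implicit differentiation gives
$\partial^\alpha H=H_\alpha/G_{y_b}^{2M}$, where $H_\alpha\in R$ is a
multiple of $G_{y_b}$ and $\|H_\alpha\|_i\le\|H\|_i+2M\|G\|$.

Let $s\in S\cap W$, and work in the local ring of $W$ at $s$ modulo
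$\mm_s^M$ and $\x_c-\x_c(s)$. There $E_c=0$, since $\mu_c\ge M$. So
$H=H|_{ab}$ and $UG_{ab}=G=0$. Also $U(s)\ne0$, because $G_{y_b}(s)\ne0$.
Hence $G_{ab}=0$ and $H=0$ in this quotient, which gives
$\partial^\alpha H(s)=0$. It follows that $H_\alpha$ vanishes on all of
$S$. By \eqref{delete}, $\big\|H_\alpha|_{bc}\big\|\le0.99+o(1)$. So
Proposition~\ref{base} shows that $H_\alpha\in\pp$.

Now let $w$ be a point of $V(\pp)\cap W$. Then $U'(w)\ne0$, so $E_a$
generates $\pp$ in the local ring of $W$ at $w$. Put $\z=\x_a-\x_a(w)$.
Since $\mu_a\ge M$, we have $E_a\equiv-\z\pmod{\mm_w^M}$. Thus
$\partial^\alpha H\in(\z)+\mm_w^M$ for $|\alpha|<M$. Expand
$H=\sum_\alpha h_\alpha\z^\alpha$, where the $h_\alpha$ are power series
in the other three coordinates. Then
$h_\alpha\equiv\partial^\alpha H\pmod{\z}$, so $h_\alpha\in\mm_w^M$ for
$|\alpha|<M$. Hence $H\in\mm_w^M$. The order of $H$ along $\pp$ equals its
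order at a general such $w$, and the claim is proved.

\smallskip
Any $H$ as in the claim is a multiple of $G$. Otherwise Lemma~\ref{roots}
gives $H'\in\pp\subset\I_J$ of order at most $2$, with
$\|H'\|\le200/M+o(1)=0.1+o(1)$. Then $H'\in\mathcal V$, and $G_{ab}$
divides $H'|_{ab}$ by Lemma~\ref{minimal}(2). This contradicts the claim.

So the image of $\mathcal V$ in $R/(G)$ has dimension at most that of its
image in $R_{ab}/(G_{ab})$. By \eqref{delete} and \eqref{hilbert},
$$\frac{0.99^2}{2}\Big(\frac{\|G\|_a}{100}
+\frac{\|G\|_b+\|G\|_c}{0.99}\Big)
\le(1+o(1))\Big(\frac1{100}+\frac1{0.99}\Big)1.02\,\eps.$$
Thus $\|G\|_a/100+\|G\|_b+\|G\|_c\le2.13\,\eps$, and $\|G\|=O(\eps)$.
Lemma~\ref{minimal}(1) gives $\|G\|_b\ge(1-o(1))\eps$, so
$\|G\|_c\le1.14\,\eps$. Finally, $G_{ac}$ divides the nonzero polynomial
$G|_{ac}$ by Lemma~\ref{minimal}(2), and
$\big\|G|_{ac}\big\|_c\le1.2\,\eps$ by \eqref{delete}.
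\end{proof}

To iterate, we must recover the loss from $1.02$ to $1.2$. This requires a
count of lines. Let $N(H)$ be the number of lines of $\F_q^2$ on which $H$
vanishes identically.

\begin{lem}\label{lines}
Suppose that $b,b+e\in J$, and that $G=G_J$ satisfies $\|G\|=O(\eps)$ and
$G_{y_b},G_{y_{b+e}}\notin\I_J$. Then $N(G)=O(\eps d)$.
\end{lem}

\begin{proof}
Take $b=0$, and put
$$\partial=G_{y_e}\frac{\partial}{\partial x_e}
-G_{x_e}\frac{\partial}{\partial y_e},\qquad
B=G_{x_0}\,\partial G_{y_0}-G_{y_0}\,\partial G_{x_0}.$$
Map $R_J$ to $K^\nu$, the function field of $F_e=0$, by $H\mapsto H|_e$.
Then $\partial$ induces a nonzero derivation of $K^\nu$, so
$\partial u\ne0$. The function $G_{x_0}+uG_{y_0}$ vanishes on $S$, because
$F\mid G|_0$. It has $O(d^2)$ poles, so it is zero in $K^\nu$. Applying
$\partial$ gives $B=G_{y_0}^2\,\partial u\ne0$ in $K^\nu$. Hence $B$ and
$G$ are coprime.

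Suppose $G$ vanishes on a line $\Lambda$ of $\F_q^2$. Let $\Lambda_i$ be
its conjugate under the $p^i$-th power map, viewed as a line over $k$.
Parametrize these lines by conjugate affine maps with parameters $t_i$.
Substituting $t_i=t^{p^i}$, $0\le i<m$, in the restriction of $G$ to
$\prod_i\Lambda_i$ keeps its monomials distinct. The result has degree
less than $q$ and vanishes on $\F_q$. So $G$ vanishes on
$\prod_i\Lambda_i$. On this product $\partial$ is a tangent field, and
$(G_{x_0},G_{y_0})$ is a multiple of a constant vector. So $B$ vanishes
there too.

As $N(G)\le\deg G|_0<q$, the lines in question cover at least $qN(G)/2$
points of $\F_q^2$. By Lemma~\ref{bezout}(1), this number is
$O(\eps^2q^2)$.
\end{proof}

The next proposition is the only place where the minimality of $d$ is
used.

\begin{prop}\label{improve}
If $G=G_{ac}$ satisfies $\|G\|\le1.2\,\eps$, then
$\|G\|\le\eps+N(G)/q+O(\eps^2)$.
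\end{prop}

\begin{proof}
We apply the method of \cite{sv} to the threefold $G=0$. Put
$A=G_{y_a}G_{y_c}$. By Lemma~\ref{minimal}(3) and \eqref{stepanov}, we
have $1/\mu_i=O(\eps)$, and $A$ is nonzero on a set $S'\subset S$ of
$(1-o(1))\eps q^2$ points. Expand
$$G(\x_a+\z_a,\x_c+\z_c)=G+\Theta_a+\Theta_c+Q_a+Q_c+B+\cdots,$$
where $\Theta_i$ is linear in $\z_i=(z_i,z_i')$, $Q_i$ is quadratic in
$\z_i$, $B$ is bilinear, and the omitted terms have degree at least $3$.
Division in the variable $z_i'$ gives
$$Q_i=\Theta_i\Gamma_i+Q_i(1,-G_{x_i}/G_{y_i})\,z_i^2.$$
Here $\Gamma_i$ is linear in $\z_i$, and the coefficients of
$G_{y_i}^2\Gamma_i$ are polynomials of norm $O(\eps)$. The coefficient of
the remainder vanishes at each $s\in S'$. Indeed, $\Theta_i+Q_i$ at $s$ is
the second order Taylor polynomial of $G|_i$, and this multiple of $F_i$
vanishes to order at least $\nu\ge3$ along the tangent line of $F_i$.

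Now substitute $\z_i=E_i$, and put
$$H=A^2(\Theta_a+\Theta_c+B-\Theta_c\Gamma_a-\Theta_a\Gamma_c).$$
This polynomial has degree at most $1$ in each of $E_a,E_c$, so
$\|H\|\le1+O(\eps)$. Work in the local ring of $G=0$ at $s\in S'$. There
$E_i\in\mm_s$, and the left side of the expansion is
$G(\x_c^{\mu_a},\x_a^{\mu_c})\in\mm_s^3$. So
$\Theta_a+\Theta_c\in\mm_s^2$. Modulo $\mm_s^3$ we then have
$Q_a\equiv-\Theta_c\Gamma_a$ and $Q_c\equiv-\Theta_a\Gamma_c$, and
therefore $H\in\mm_s^3$.

If $G\nmid H$, then each $s\in S'$ contributes at least $3$ to the
dimension in Lemma~\ref{bezout}(2). This gives
$(3-o(1))\eps\le(2.4+o(1))\eps$, which is false. So $G\mid H$. Put
$T=G|_a$. Deleting $c$ sends $E_c$ to $0$ and $E_a$ to $\x_a^q-\x_a$, so
$$T\ \text{ divides }\ H|_a=(A|_a)^2\,DT.$$

Write $T=F_aU$, where $\deg U<d$. Let $\Phi$ be an irreducible factor of
$U$, of multiplicity $n$. Since $T_{y_a}$ divides $A|_a$, so does
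$\Phi^{n-1}$. If $\Phi\nmid A|_a$, then $n=1$ and $\Phi\mid DT$, so $\Phi$
is Frobenius nonclassical. By the minimality of $d$, it is a line defined
over $\F_q$. There are at most $N(G)$ such factors. If $\Phi\mid A|_a$,
then $\Phi^{\max(1,n-1)}$ divides $Y=\gcd(T,A|_a)$. Consequently
$\deg U\le N(G)+2\deg Y$.

The ring $R_{ac}/(G,A,\lambda_a,\lambda_c)$ surjects onto
$k[\x_a]/(Y,\lambda_a|_a)$, which has dimension $q\deg Y$ for general
$\lambda_a$. Lemma~\ref{bezout}(2) gives $\deg Y=O(\eps^2q)$. Since no
monomials cancel in $G|_a$, we obtain
$$q\|G\|_a\le\deg T\le d+N(G)+O(\eps^2q).$$
The same argument applies with $a$ and $c$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fnc}]
Let $g=\gcd(e,m)$. We show by induction on $n$, for $1\le n<m/g$, that
\begin{equation}\label{induct}
\|G_{ac}\|\le\eps+O(\eps^2)\le1.02\,\eps\qquad\text{whenever }c=a+ne.
\end{equation}
By Proposition~\ref{improve}, it is enough to check that
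$\|G_{ac}\|\le1.2\,\eps$ and $N(G_{ac})=O(\eps d)$. For $n=1$ this follows
from Proposition~\ref{base} and Lemmas~\ref{minimal}(3) and~\ref{lines}.

For $n\ge2$, the inductive hypothesis lets us apply
Proposition~\ref{compose} to the ordered triples $(a,c-e,c)$ and
$(c,a+e,a)$. The first gives $\|G_{ac}\|_c\le1.2\,\eps$, and the second
gives $\|G_{ac}\|_a\le1.2\,\eps$. For $J=\{a,c-e,c\}$, the same
proposition and Lemma~\ref{lines} give $N(G_{ac})\le N(G_J)=O(\eps d)$.
This proves \eqref{induct}. Only the bound $1.02\,\eps$ was carried over
from the previous step, so the implied constant does not depend on $n$.

Choose $n$ with $ne\equiv g\pmod m$, and take $\{a,c\}=\{0,g\}$. Since $g$
is a proper divisor of $m$, we have $\mu_g=p^g\le r$.
Lemma~\ref{minimal}(3) and \eqref{induct} give $1/r\le\eps+O(\eps^2)$.
Taking reciprocals, $r\ge q/d-O(1)$.
\end{proof}

\section{Main theorem}

We can now show that, in the range of Theorem~\ref{mainth}, irreducible
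polynomials of length at least $2$ have too few zeroes to compete with
products of binomials.

\begin{prop}\label{irred}
There is an absolute constant $\kappa_1$ such that $Z(f)\le0.97\,\ell q$
whenever $f$ is irreducible over $\F_q$, $\ell=L(NP(f))\ge2$ and
$q\ge(r+\kappa_1)\ell$.
\end{prop}

\begin{proof}
We use Proposition~\ref{dichotomy}, with $\kappa_1$ large. For
$\ell\le200$ its first claim suffices. For $\ell>200$, case (a) gives the
result. In case (b), put $t=q/\ell$. Theorem~\ref{fnc} gives
$t\le(r+\kappa_0)(1+O(1/t))$. Since $t\ge r$, this means $t\le r+O(1)$,
which is excluded by the choice of $\kappa_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Take $\kappa\ge\kappa_1$ large. Let $f\ne0$ have the most zeroes among
polynomials with $NP(f)\subseteq P$. Write $f=f_1\cdots f_t$ as a product
of irreducible Laurent polynomials over $\F_q$. By
Propositions~\ref{known}(2) and~\ref{irred}, every divisor $h$ of $f$ has
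$Z(h)\le2Lq$.

Suppose $f=gh$ with $L(NP(g))=\ell$. Replacing $g$ by the polynomial from
Proposition~\ref{upper} cannot increase $Z(f)$. Since $L\le q/\kappa$, we
get
$$Z(g)\ge Z(f)-Z(h)\ge0.98\,\ell q.$$
By Proposition~\ref{irred}, every $f_i$ therefore has length $1$. A
product $g$ of two factors with exceptional Newton polygons would have
$\ell\ge3$ and $Z(g)\le2q+4\sqrt q$, which is also impossible. This proves
the statement on minimum weight words.

If $t=L$, the polygons $P_i=NP(f_i)$ form a maximal decomposition. We have
$Z(f)\le\sum Z(f_i)$ and $Z(f_i)\le(q-1)^2-d(C_{P_i})$, which gives
\eqref{LS}. The other two bounds follow from Proposition~\ref{known}(2).
If $t<L$, then
$$Z(f)\le(L-1)(q-1)+2\sqrt q-1\le L(q-1).$$
This gives \eqref{SS1} and \eqref{SS2}. It also gives \eqref{LS} for every
maximal decomposition, since $d(C_{P_i})\le(q-1)^2-(q-1)$.

The last assertion of the theorem is proved in Example~\ref{exsharp}.
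\end{proof}

For the examples we need an upper bound on the length of a triangle $T$.
Let $w(T)$ be the minimum, over nonzero $z\in\Z^2$, of
$\max_E|\det(z,E)|$, where $E$ runs over the edge vectors of $T$. This
maximum is the mixed area $V([0,z],T)$, normalized so that
$V(T,T)=2\area(T)$. Mixed area is additive and monotone, so
\begin{equation}\label{tri}
L(T)\le2\area(T)/w(T).
\end{equation}

\begin{exm}\label{exsharp}
Let $q=r^n>4$ with $n\ge2$, put $Q=q/r$, and let
$$f=xy^r+x^ry^{r^2}+\dots+x^{Q/r}y^Q+x^Qy-1.$$
On the torus $f=\mathrm{Tr}_{\F_q/\F_r}(xy^r)-1$, so $Z(f)=Q(q-1)$. The
Newton polygon is $T=\conv\{(0,0),(Q,1),(Q/r,Q)\}$, and $2\area(T)<Q^2$.

We check that $w(T)\ge Q$. For $z=(a,b)\ne0$ with $b\ge0$, the three
determinants are, up to sign, $a-bQ$, $Q(a-b/r)$ and their difference. If
the first two are less than $Q$ in absolute value, then $a>(b-1)Q$ and
$|a-b/r|<1$. This forces $z=(1,1)$, and then the third has absolute value
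$2Q-1-Q/r\ge Q$.

So $L(T)\le Q-1$ by \eqref{tri}. Equality holds, since $T$ contains the
segment from $(1,1)$ to $(Q,1)$. Thus $q=r(L+1)$ and
$$d(C_T)\le(q-1)^2-(L+1)(q-1).$$
As $q>4$, both \eqref{SS1} and \eqref{SS2} fail. By
Proposition~\ref{known}, the inequality \eqref{LS} for any maximal
decomposition implies \eqref{SS1}, so it fails as well.

For $q=16$ the triangle is $\conv\{(0,0),(4,1),(1,4)\}$. This is the
triangle behind Joyner's good code over $\F_8$ \cite{j}, also discussed in
\cite{ls}.
\end{exm}

The constant in Theorem~\ref{mainth} must exceed $1$, even for large $r$.
We do not know its best value.

\begin{exm}
Let $q=r^3$ be a non-square, and let $f=xy^r+x^ry^{r^2}+x^{r^2}y$. On the
torus this is the trace of $xy^r$, so $Z(f)=(r^2-1)(q-1)$. The Newton
triangle $T$ has $2\area(T)=(r-1)^2(r^2+r+1)$. Up to sign, its
determinants with $(a,b)\ne0$ are $r-1$ times $s=ar-b$, $t=a+b(r+1)$ and
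$s+t$. We have
$$\max(|s|,|t|,|s+t|)^2\ge s^2+st+t^2=(r^2+r+1)(a^2+ab+b^2)>r^2.$$
Hence $w(T)\ge r^2-1$, and \eqref{tri} gives $L\le r^2-r$. So $q>(r+1)L$,
and yet $Z(f)\ge(L+1)(q-1)$. For $r=2$ we obtain $21$ zeroes over $\F_8$,
as in the final example of \cite{ls}.
\end{exm}

Finally, a linear hypothesis cannot be dispensed with over prime fields.

\begin{exm}\label{exprime}
Let $q=3t+1\ge7$ and $f=1+x^{2t}y^t+x^ty^{2t}$. On the torus
$f=1+\zeta+\zeta^2$, where $\zeta=x^{2t}y^t$ is equidistributed over the
cube roots of unity. So $Z(f)=2t(q-1)$. The Newton polygon $tT_0$ has area
$3t^2/2$ and $w(tT_0)=2t$, so $L\le3t/2=(q-1)/2$. Therefore
$$Z(f)-L(q-1)\ge\tfrac16(q-1)^2\ge\tfrac23L^2.$$
Thus \eqref{SS1} fails although $q>2L$, and the error term $L^2$ in
Theorem~\ref{allq} has the right order.
\end{exm}

\end{document}
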